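\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\rank{\operatorname{rank}}
\newcommand\coker{\operatorname{coker}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\HH}{H_{\mathfrak m}}
\newcommand{\yy}{\underline y}
\newcommand{\hR}{\widehat R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Graded approximations]
{Graded approximations of local cohomology and lim Cohen-Macaulay sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

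\begin{abstract}
Let $M$ be a finitely generated module over the completion of a
positively graded algebra $R.$ We construct graded $R$-modules whose
Koszul homology has the lengths of that of $M^{\oplus N},$ up to an
error independent of $N.$ For generalized Cohen-Macaulay rings and
modules the same is done for local cohomology. Hence the completion
has a lim Cohen-Macaulay sequence if and only if $R$ has a graded one.
For the cone over a surface, the infimum of the length of local
cohomology per unit of rank is the same for graded and for arbitrary
modules. This settles a comparison problem of Anghel and Chindea.
\end{abstract}
\subjclass{Primary 13 D 45, 13 C 14; Secondary 13 A 30, 14 F 06}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety with an ample line bundle $H.$
Let $R = \oplus_{j \geq 0} H^0(X, H^j)$ be its section ring, and let
$\hR$ be the completion of $R$ at the irrelevant ideal $\mm.$ The local
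cohomology of a graded $R$-module is computed by a sheaf on $X,$ so it
can be studied by projective geometry. An arbitrary $\hR$-module $M$
does not come from a sheaf on $X.$ One may pass to an associated graded
module, but this can enlarge both local cohomology and Koszul homology,
compare \cite{eS} and \cite{RS}. Thus a lower bound for graded modules
does not visibly give a lower bound for $M.$

This difficulty matters for the recent counterexamples to M.~Hochster's
small Cohen-Macaulay conjecture, surveyed by C.~Anghel in \cite{cA}.
It matters also for the obstructions to lim Cohen-Macaulay sequences
found by C.~Anghel and F.~Chindea in \cite{AC}. In both papers the
results over $\hR$ need stronger hypotheses than those for graded
modules, see \cite[Section 12]{cA} and \cite[Section 8.3]{AC}.
For a surface $X$ put
$$
\gamma_{\rm gr} = \inf_{\cE}
\frac{\sum_{j \in \mathbb Z} h^1(X, \cE \otimes H^j)}{\rank \cE},
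\qquad
\gamma_{\rm loc} = \inf_M \frac{\ell(\HH^2(M))}{\rank M}.
$$
Here $\cE$ runs over the coherent sheaves and $M$ over the finitely
generated $\hR$-modules, both of positive rank. Clearly
$\gamma_{\rm loc} \leq \gamma_{\rm gr}.$ In
\cite[Section 8.3, (2)]{AC} it is asked what $\gamma_{\rm gr}$ is and
how it compares with $\gamma_{\rm loc}.$ We answer the second question:
$$
\gamma_{\rm loc} = \gamma_{\rm gr}
$$
for every polarized surface, in any characteristic, see \ref{5.5}.
So each lower bound for $\gamma_{\rm gr}$ holds over $\hR,$ with the
same constant and no further hypothesis.

The equality is a special case of two theorems valid in every dimension.
Let $R$ be any positively graded algebra of finite type over a field.
To $M$ we attach graded $R$-modules $G_N(M),$ $N \geq 1,$ the first of
which is an associated graded module. For a homogeneous system of
parameters $\yy$ we show that
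$$
\ell(H_i(\yy; G_N(M))) = N \, \ell(H_i(\yy; M)) + O(1),
$$
see \ref{3.2}. The homology created by the degeneration stays bounded,
while the multiplicity is multiplied by $N.$ It follows that $\hR$ has a
lim Cohen-Macaulay sequence, in the sense of B.~Bhatt, M.~Hochster and
L.~Ma \cite{BHM}, if and only if it has one consisting of completions of
graded modules. The same is true for the weak notion of \cite{lM},
see \ref{4.2}.

The second theorem concerns local cohomology. Even when $M$ is
Cohen-Macaulay, the construction gives no control of the depth of
$G_N(M)$ away from the vertex. We repair this by attaching a bounded
number of free modules to the dual complex. If $R$ and $M$ are
generalized Cohen-Macaulay of dimension $n \geq 2,$ the result is a
sequence of graded modules $E_N$ with
$$
\ell(\HH^i(E_N)) = N \, \ell(\HH^i(M)) + O(1), \quad i < n,
$$
and likewise for the multiplicity, see \ref{5.1}. Therefore graded and
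arbitrary modules of this kind satisfy exactly the same homogeneous
linear inequalities among these invariants.

Two questions are left open. We do not compute the common value of
$\gamma_{\rm gr}$ and $\gamma_{\rm loc}.$ Nor do we decide whether a
maximal Cohen-Macaulay $\hR$-module yields a graded one. What it
yields here are graded modules of unbounded multiplicity and bounded
defect.

The tools are classical. The Rees module is the standard deformation to
the associated graded module. The thickened special fibres of such a
deformation were used by A.~Conca and M.~Varbaro in \cite{CV}, for the
different purpose of showing that local cohomology does not jump. The
attaching of free modules is modelled on the Cohen-Macaulay
approximations of M.~Auslander and R.-O.~Buchweitz \cite{AB}.

Section 2 collects what is needed about Rees rings and duality. The
modules $G_N(M)$ are introduced in Section 3 and applied to lim
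Cohen-Macaulay sequences in Section 4. Section 5 treats local cohomology.

\section{Rees rings and duality}

Throughout, $R = \oplus_{j \geq 0} R_j$ is a Noetherian graded ring of
dimension $n$ and $R_0 = K$ is a field. The generators of $R$ may have
any positive degrees. Put $\mm = \oplus_{j > 0} R_j$ and
$\hR = \prod_{j \geq 0} R_j.$ We write $\ell$ for length, $\nu$ for
the minimal number of generators, and $h^i(M) = \ell(\HH^i(M)).$
Twists are defined by $W(a)_j = W_{a+j}.$ A term $O(1)$ is bounded
independently of $N.$

Fix a homogeneous system of parameters $\yy = y_1, \ldots, y_n$ and put
$A = K[\yy].$ The multiplicity $e(M)$ of a finitely generated module is
its rank over $A,$ respectively over $\widehat A.$ It equals
$\sum_i (-1)^i \ell(H_i(\yy; M)).$ For a complex, $e$ denotes the
alternating sum of the multiplicities of its cohomology modules. If $R$
is a domain, then so is $\hR,$ and $e(M) = e(R) \rank M.$

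Let $I_j = \prod_{i \geq j} R_i \subset \hR,$ so that $I_j = \hR$ for
$j \leq 0.$ Consider the extended Rees ring
$$
\cR = \bigoplus_{j \in \mathbb Z} I_j t^{-j} \subset \hR[t, t^{-1}],
\qquad \deg t = -1.
$$
We always regard $\cR$ as a graded $R$-algebra by
$$
a \longmapsto a t^{-j} \quad \mbox{for } a \in R_j.
$$
This map identifies the polynomial ring $R[t]$ with
$\oplus_j R_{\geq j} t^{-j}.$ The ring $\cR$ is obtained from the latter
by the base change $R \to \hR$ in degree zero. Hence $\cR$ is Noetherian
and flat over $R[t].$ Moreover
\begin{equation} \label{eq1}
\cR / t^N \cR = R[t]/(t^N) \quad \mbox{and} \quad \cR / \mm \cR = K[t].
\end{equation}
The only maximal homogeneous ideal of $\cR$ is $(\mm, t)\cR,$ so the
graded Nakayama lemma applies, see \cite[1.5]{BH}.

For a graded $\cR$-module $L$ put $\overline L = L_t / (t-1) L_t.$ Since
$\cR_t = \hR[t, t^{-1}],$ this is an exact functor to $\hR$-modules, and
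$L_t \simeq \overline L[t, t^{-1}].$ The induced action of $R$ on
$\overline L$ is the one given by the inclusion $R \subset \hR.$

\begin{lemma} \label{2.1}
Let $L$ be a finitely generated graded $\cR$-module that is annihilated
by a power of $\mm.$ Then the $t$-torsion submodule of $L$ has a finite
length $\tau,$ and for $N \gg 0$
$$
\ell(L / t^N L) = N \, \ell(\overline L) + \tau, \qquad
\ell(0 :_L t^N) = \tau.
$$
\end{lemma}

\begin{proof}
By \eqref{eq1}, $L$ is a finitely generated graded $K[t]$-module. So it
is the direct sum of a free module and a $t$-torsion module of finite
length. The free module has rank $\dim_K \overline L.$
\end{proof}

Let $D = \RHom_A(R, A)$ be the dualizing complex of $R.$ We represent it
by a bounded complex of finitely generated graded $R$-modules. For a
graded complex $C$ with bounded and finitely generated cohomology put
$C^{\dagger} = \RHom_R(C, D).$ Over $\hR$ we use $D \otimes_R \hR$
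instead. Then $C^{\dagger\dagger} \simeq C$ and $e(C^{\dagger}) = e(C).$
By local duality, $\HH^j(C)$ is the Matlis dual of
$H^{n-j}(C^{\dagger}),$ up to a twist, see \cite[Chapter V]{rH}. In
particular, for a module $M$ the cohomology of $M^{\dagger}$ lies in
degrees $0, \ldots, n,$ and
\begin{equation} \label{eq2}
\ell(H^i(M^{\dagger})) = h^{n-i}(M), \qquad
\HH^j(M^{\dagger}) = 0 \ \mbox{ for } j \neq n.
\end{equation}

\begin{lemma} \label{2.2}
Let $n \geq 2$ and let $C$ be a complex as above, over $R$ or $\hR.$
Suppose that $H^i(C)$ vanishes for $i < 0$ and has finite length for
$i > 0.$ Suppose also that $b = \sum_{j < n} \ell(\HH^j(C))$ is finite.
Then $E = H^0(C)$ satisfies $e(E) = e(C),$ $h^0(E) \leq b,$
$h^1(E) \leq b,$ and
$$
| \, h^j(E) - \ell(H^{j-1}(C)) \, | \leq b \quad \mbox{for } 2 \leq j < n.
$$
\end{lemma}

\begin{proof}
Modules of finite length have multiplicity zero, whence $e(E) = e(C).$
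Consider the triangle $E \to C \to C',$ where $C'$ is the truncation of
$C$ in degrees $\geq 1.$ The cohomology of $C'$ has finite length, so
$\HH^j(C') = H^j(C').$ The estimates follow from the exact sequences
$$
\HH^{j-1}(C) \to H^{j-1}(C') \to \HH^j(E) \to \HH^j(C). \qedhere
$$
\end{proof}

We call a finitely generated module $M$ generalized Cohen-Macaulay if
$\dim M = n$ and $h^i(M) < \infty$ for all $i < n.$ For such a module,
\ref{2.2} applies to $C = M^{\dagger}$ with $b = 0.$ This recovers the
known relations for the canonical module $K_M = H^0(M^{\dagger}),$
see \cite[\S 3]{pS}. Namely $K_M$ is generalized Cohen-Macaulay, and
\begin{equation} \label{eq3}
e(K_M) = e(M), \qquad h^j(K_M) = h^{n+1-j}(M) \ \mbox{ for } 2 \leq j < n.
\end{equation}

\section{The graded approximations}

Let $M$ be a finitely generated $\hR$-module. Its Rees module
$$
\cM = \bigoplus_{j \in \mathbb Z} I_j M \, t^{-j} \subset M[t, t^{-1}]
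$$
is generated over $\cR$ by generators of $M,$ placed in degree zero.
The element $t$ is regular on $\cM,$ and $\overline{\cM} = M.$

\begin{definition} \label{3.1}
For $N \geq 1$ the $N$-th graded approximation of $M$ is the graded
$R$-module
$$
G_N(M) = \cM / t^N \cM = \bigoplus_{j \in \mathbb Z}I_j M / I_{j+N} M.
$$
\end{definition}

By \eqref{eq1} it is finitely generated over $R.$ Its filtration by the
powers of $t$ has the quotients $G_1(M)(i),$ $0 \leq i < N,$ and
$G_1(M)$ is the associated graded module of $M.$ In general this
filtration does not split. The next result shows that the extensions
cancel all but a bounded part of the excess homology of the quotients.

\begin{theorem} \label{3.2}
Let $Y: \ldots \to Y_1 \to Y_0 \to 0$ be a complex of finitely generated
graded free $R$-modules whose homology modules have finite length. Then
there are integers $\tau_i \geq 0,$ with $\tau_{-1} = 0,$ such that for
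each $i \geq 0$ and all $N \gg 0$
$$
\ell(H_i(Y \otimes_R G_N(M))) =
N \, \ell(H_i(Y \otimes_R M)) + \tau_i + \tau_{i-1}.
$$
\end{theorem}

\begin{proof}
Put $L_i = H_i(Y \otimes_R \cM).$ This is a finitely generated graded
$\cR$-module with $\overline{L_i} = H_i(Y \otimes_R M).$ For every prime
$\mathfrak p \neq \mm$ of $R$ the complex $Y_{\mathfrak p}$ is split
exact. Hence $(L_i)_{\mathfrak p} = 0,$ and a power of $\mm$ annihilates
$L_i.$ The exact sequence
$$
0 \to \cM(N) \xrightarrow{\ t^N \ } \cM \to G_N(M) \to 0
$$
gives exact sequences
$$
0 \to L_i / t^N L_i \to H_i(Y \otimes_R G_N(M)) \to
(0 :_{L_{i-1}} t^N)(N) \to 0.
$$
Now apply \ref{2.1}, taking for $\tau_i$ the length of the $t$-torsion
of $L_i.$
\end{proof}

\begin{corollary} \label{3.3}
For $N \gg 0$ we have $e(G_N(M)) = N e(M).$ Moreover
$$
\ell(H_i(\yy; G_N(M))) = N \, \ell(H_i(\yy; M)) + O(1)
$$
for each $i,$ and $\nu(G_N(M)) = N \nu(M) + O(1).$
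\end{corollary}

\begin{proof}
Let $Y$ be the Koszul complex of $\yy.$ Then $\tau_n = 0,$ because
$H_n(\yy; \cM)$ is a submodule of a twist of $\cM.$ So the $\tau_i$
cancel in the Euler characteristic, and the first two claims follow from
\ref{3.2}. For the last one let $Y$ be a free resolution of $K$ and take
$i = 0.$
\end{proof}

\begin{example} \label{3.4}
Let $R = K[x, y]$ have the standard grading and let
$M = \hR / (xy, y^2 + x^3).$ Its Betti numbers are $(1, 2, 1).$ Here
$\cM = K[x, y, t] / (xy, \, y^2 + t x^3, \, x^4),$ and
$G_1(M) = R / (xy, y^2, x^4)$ has the Betti numbers $(1, 3, 2).$ The
relation
$$
t x^4 = x (y^2 + t x^3) - y (xy)
$$
shows that $t$ kills the class of the extra generator in
$H_1(x, y; \cM).$ Accordingly $\tau_1 = 1,$ and $G_N(M)$ has the Betti
numbers $(N, \, 2N + 1, \, N + 1).$
\end{example}

\section{Lim Cohen-Macaulay sequences}

We recall the definitions from \cite{BHM} and \cite{lM}. Put
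$$
\chi_1(\yy; M) = \sum_{i \geq 1} (-1)^{i-1} \ell(H_i(\yy; M)).
$$

\begin{definition} \label{4.1}
A sequence $(M_k)_{k \geq 1}$ of finitely generated modules of dimension
$n$ is lim Cohen-Macaulay if $\ell(H_i(\yy; M_k)) / \nu(M_k) \to 0$ for
all $i \geq 1.$ It is weakly lim Cohen-Macaulay if
$\chi_1(\yy; M_k) / \nu(M_k) \to 0.$
\end{definition}

Neither condition depends on the system of parameters, see \cite{BHM}
and \cite[Section 2]{lM}. So nothing is lost by using the homogeneous
system $\yy.$

\begin{theorem} \label{4.2}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\hR$ has a lim Cohen-Macaulay sequence,
\item[(b)] $R$ has a lim Cohen-Macaulay sequence of graded modules.
\end{itemize}
The same equivalence holds for weakly lim Cohen-Macaulay sequences.
\end{theorem}

\begin{proof}
Completing a graded module changes none of the numbers in \ref{4.1}. So
(b) implies (a).

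Conversely, let $(M_k)$ be a sequence of $n$-dimensional $\hR$-modules.
By \ref{3.3} we may choose $N_k$ so large that $G^k = G_{N_k}(M_k)$ has
positive multiplicity, hence dimension $n,$ and that
$$
\left| \frac{\ell(H_i(\yy; G^k))}{\nu(G^k)} -
\frac{\ell(H_i(\yy; M_k))}{\nu(M_k)} \right| < \frac{1}{k}
\quad \mbox{for } 1 \leq i \leq n.
$$
Then $(G^k)$ inherits either property of \ref{4.1} from $(M_k).$
\end{proof}

In particular, the existence of a graded lim Cohen-Macaulay sequence
depends only on the local ring $\hR$ and not on the grading. There is
also a quantitative form.

\begin{corollary} \label{4.3}
For any real numbers $c_0, \ldots, c_n$ the infimum of
$$
\frac{1}{e(M)} \sum_{i=0}^n c_i \, \ell(H_i(\yy; M))
$$
over the finitely generated $\hR$-modules of dimension $n$ equals its
infimum over the finitely generated graded $R$-modules of dimension $n.$
\end{corollary}

\begin{proof}
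One inequality follows by completion. For the other, the value at $M$ is
the limit of the values at $G_N(M),$ by \ref{3.3}.
\end{proof}

\section{Local cohomology and vector bundles}

In this section $n \geq 2$ and $R$ is generalized Cohen-Macaulay. By
Serre vanishing and Serre duality this covers the section ring of any
ample line bundle on a smooth projective variety of positive dimension.

\begin{theorem} \label{5.1}
Let $M$ be a generalized Cohen-Macaulay $\hR$-module. Then for $N \gg 0$
there are graded generalized Cohen-Macaulay $R$-modules $E_N$ such that
$$
e(E_N) = N e(M) + O(1), \qquad
h^j(E_N) = N h^j(M) + O(1) \ \mbox{ for all } j < n.
$$
\end{theorem}

The proof rests on two lemmas. Call a graded $R$-module almost finite if
it becomes $\mm$-torsion after dividing by a finitely generated graded
submodule. This property passes to quotients and to extensions.

\begin{lemma} \label{5.2}
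Let $B$ be a complex of graded $R$-modules. Suppose that $H^i(B)$ is
almost finite for $i \geq 1$ and zero for $i \gg 0.$ Then there is a
bounded complex $P$ of finitely generated graded free $R$-modules, with
$P^i = 0$ for $i \leq 0,$ and a map of complexes $P \to B$ such that
$H^i(P) \to H^i(B)$ has
\begin{itemize}
\item[(a)] an $\mm$-torsion cokernel for $i \geq 1,$ and
\item[(b)] an $\mm$-torsion kernel for $i \geq 2.$
\end{itemize}
\end{lemma}

\begin{proof}
The two conditions say that the mapping cone $Z$ has $\mm$-torsion
cohomology in all degrees $\geq 1.$ We build $P$ by descending
induction, starting with $P = 0.$ Let $i \geq 1.$ Suppose that $P$ lies
in degrees $> i$ and that $H^k(Z)$ is $\mm$-torsion for $k > i.$ The
exact sequence $H^i(B) \to H^i(Z) \to H^{i+1}(P)$ shows that $H^i(Z)$ is
almost finite. Choose finitely many homogeneous cocycles in
$Z^i = P^{i+1} \oplus B^i$ whose classes generate a submodule with
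$\mm$-torsion quotient. Let $P^i$ be free on these cocycles. Up to sign,
their two components define $P^i \to P^{i+1}$ and $P^i \to B^i.$ This
replaces $H^i(Z)$ by the $\mm$-torsion quotient and leaves the higher
cohomology of $Z$ unchanged.
\end{proof}

The second lemma is the main step. The cohomology of $G_N(M)^{\dagger}$
in positive degrees may have infinite length. But away from $\mm$ it
consists of two pieces that do not depend on $N,$ apart from a twist.
Each piece is removed by a fixed free complex.

\begin{lemma} \label{5.3}
Let $M$ be a generalized Cohen-Macaulay $\hR$-module. Then for $N \gg 0$
there are graded complexes $C_N$ over $R,$ with bounded and finitely
generated cohomology, such that
\begin{itemize}
\item[(a)] $H^i(C_N) = 0$ for $i < 0,$ and $e(C_N) = N e(M) + O(1),$
\item[(b)] $\ell(H^i(C_N)) = N h^{n-i}(M) + O(1)$ for $i \geq 1,$
\item[(c)] $\sum_{j < n} \ell(\HH^j(C_N)) = O(1).$
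\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a resolution of $\cM$ by finitely generated graded
free $\cR$-modules. Put
$$
\cD = \Hom_{\cR}(\mathcal F, D \otimes_R \cR), \qquad
\cD_N = \cD / t^N \cD.
$$
Since $\cR / t \cR = R$ is flat over $R,$ the element $t$ is regular on
each term of $\cD.$ The algebra $R[t]/(t^N)$ is free over $R$ and
isomorphic, as a module over itself, to a twist of its $R$-dual. Also
$\mathcal F / t^N \mathcal F$ is an $R$-free resolution of $G_N(M).$
By adjunction it follows that, up to a twist,
\begin{equation} \label{eq4}
\cD_N \simeq \Hom_R(\mathcal F / t^N \mathcal F, D) = G_N(M)^{\dagger}.
\end{equation}

The $\cR$-modules $L^i = H^i(\cD)$ are finitely generated, and
$\overline{L^i} = H^i(M^{\dagger}).$ Since $L^i / t L^i$ embeds into
$H^i(\cD_1),$ Nakayama's lemma gives $L^i = 0$ unless $0 \leq i \leq n.$
Let $T^i$ be the $t$-torsion of $L^i$ and put $F^i = L^i / T^i.$ A fixed
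power $t^c$ kills every $T^i.$ Hence the $T^i$ are finitely generated
over $R.$ For $i \geq 1$ the module $\overline{L^i}$ has the finite
length $h^{n-i}(M),$ by \eqref{eq2}. So a power of $\mm$ annihilates
$L^i_t$ and its submodule $F^i.$ As in \ref{2.1}, $F^i$ is then a free
$K[t]$-module of rank $h^{n-i}(M).$

For $N \geq c$ there are exact sequences
\begin{gather}
0 \to L^i / t^N L^i \to H^i(\cD_N) \to T^{i+1}(N) \to 0, \label{eq5} \\
0 \to L^i_t / F^i \to H^i(\cD_t / \cD) \to T^{i+1} \to 0. \label{eq6}
\end{gather}
Therefore \ref{5.2} applies to $\cD$ and to $\cD_t / \cD.$ Let
$$
\alpha : P \to \cD \quad \mbox{and} \quad \beta : Q \to \cD_t / \cD
$$
be the resulting maps. The complex $\cD_t / \cD$ is the union of the
subcomplexes $t^{-N} \cD / \cD \simeq \cD_N(-N).$ As $Q$ is bounded and
finitely generated, $\beta$ maps into $t^{-N} \cD / \cD$ for all
$N \gg 0.$ For such $N \geq c,$ the maps $\alpha$ and $\beta$ give
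$$
\varphi_N : P \oplus Q(N) \to \cD_N.
$$
We define $C_N$ as the mapping cone of $\varphi_N.$

The complexes $P$ and $Q$ lie in degrees $\geq 1$ and do not depend on
$N.$ So (a) follows from \eqref{eq4} and \ref{3.3}.

For (c), let $j < n.$ By \eqref{eq2} and \eqref{eq4} we have
$\HH^j(\cD_N) = 0.$ Hence $\HH^j(C_N)$ embeds into
$\HH^{j+1}(P) \oplus \HH^{j+1}(Q)(N).$ The hypercohomology spectral
sequence gives
$$
\ell(\HH^{j+1}(P)) \leq \sum_{i \geq 1} (\rank P^i) \, h^{j+1-i}(R),
$$
and likewise for $Q.$ The sum is finite because $j + 1 - i < n.$ It is
zero for $j < 0.$ This proves (c).

For (b), observe that $H^i(\varphi_N)$ maps the split sequence
$$
0 \to H^i(P) \to H^i(P) \oplus H^i(Q)(N) \to H^i(Q)(N) \to 0
$$
to \eqref{eq5}. The map on the left is
$a_N^i : H^i(P) \to L^i / t^N L^i,$ induced by $\alpha.$ The map on the
right is the twist by $N$ of a fixed map $b^i : H^i(Q) \to T^{i+1},$
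namely the composite of $H^i(\beta)$ with the surjection in \eqref{eq6}.

First let $i \geq 2.$ The kernels of $H^i(\alpha)$ and $H^i(\beta)$ are
$\mm$-torsion, and so are $t^N L^i \simeq F^i(N)$ and $L^i_t / F^i.$
Hence $\ker a_N^i$ and $\ker b^i$ are $\mm$-torsion. It follows that
$$
\ker H^i(\varphi_N) \subseteq \HH^0(H^i(P)) \oplus \HH^0(H^i(Q))(N),
$$
and therefore
\begin{equation} \label{eq7}
\ell(\ker H^i(\varphi_N)) = O(1) \quad \mbox{for } i \geq 2.
\end{equation}

Now let $i \geq 1.$ Let $W \subseteq L^i$ be the image of $H^i(\alpha),$
and let $W'$ be the image of $W$ in $F^i.$ Both $W'$ and
$T^i / (T^i \cap W)$ are finitely generated over $R$ and $\mm$-torsion.
So they have finite lengths, independent of $N.$ In the exact sequence
$$
T^i / (T^i \cap W) \to \coker a_N^i \to F^i / (t^N F^i + W') \to 0
$$
the last module has length $N h^{n-i}(M) + O(1).$ Thus the same holds
for $\coker a_N^i.$ Moreover $\coker a_N^i$ is annihilated by a power
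$\mm^s$ with $s$ independent of $N.$ The snake lemma gives an exact
sequence
$$
(\ker b^i)(N) \to \coker a_N^i \to \coker H^i(\varphi_N) \to
(\coker b^i)(N) \to 0.
$$
The first map factors through a twist of $\ker b^i / \mm^s \ker b^i,$ a
fixed module of finite length. The module $\coker b^i$ is finitely
generated and $\mm$-torsion, so it has finite length as well. Hence
\begin{equation} \label{eq8}
\ell(\coker H^i(\varphi_N)) = N h^{n-i}(M) + O(1)
\quad \mbox{for } i \geq 1.
\end{equation}
Finally $H^i(C_N)$ is an extension of $\ker H^{i+1}(\varphi_N)$ by
$\coker H^i(\varphi_N).$ So (b) follows from \eqref{eq7} and
\eqref{eq8}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5.1}]
Apply \ref{5.3} to the canonical module $K_M$ and put
$E'_N = H^0(C_N).$ By \ref{2.2} and \eqref{eq3},
$$
h^j(E'_N) = N h^{n+1-j}(K_M) + O(1) = N h^j(M) + O(1)
\quad \mbox{for } 2 \leq j < n.
$$
By the same results $e(E'_N) = N e(M) + O(1),$ while $h^0(E'_N)$ and
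$h^1(E'_N)$ are bounded.

It remains to adjust $h^0$ and $h^1.$ For $N \gg 0$ the module $E'_N$ has
dimension $n.$ Hence it has a graded submodule $E''_N$ of colength
$N h^1(M).$ Passing to $E''_N$ changes neither $e$ nor $h^j$ for
$j \geq 2,$ and it does not increase $h^0.$ The exact sequence
$$
\HH^0(E'_N) \to E'_N / E''_N \to \HH^1(E''_N) \to \HH^1(E'_N) \to 0
$$
gives $h^1(E''_N) = N h^1(M) + O(1).$ So
$E_N = E''_N \oplus K^{N h^0(M)}$ has the required properties.
\end{proof}

\begin{corollary} \label{5.4}
The vectors
$$
(e(M), h^0(M), \ldots, h^{n-1}(M)) \in \mathbb R^{n+1}
$$
of the generalized Cohen-Macaulay $\hR$-modules span the same closed
convex cone as those of the graded generalized Cohen-Macaulay
$R$-modules.
\end{corollary}

\begin{proof}
Completion does not change the vector of a graded module. Conversely,
by \ref{5.1} the vector of $M$ is the limit of $1/N$ times the vector of
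$E_N.$
\end{proof}

We return to the setting of the Introduction. Let $K$ be algebraically
closed, let $X$ be a smooth projective variety of dimension $n - 1$ over
$K,$ and let $R$ be the section ring of an ample line bundle $H.$ For a
coherent sheaf $\cE$ put
$h^i_{\ast}(\cE) = \sum_{j \in \mathbb Z} h^i(X, \cE \otimes H^j).$
Every such $\cE$ is the sheaf of a finitely generated graded $R$-module
$E,$ and then
\begin{equation} \label{eq9}
\rank \cE = \rank E, \qquad
h^i_{\ast}(\cE) = h^{i+1}(E) \ \mbox{ for } i \geq 1.
\end{equation}
If $E$ is generalized Cohen-Macaulay, then by \eqref{eq2} the cohomology
of $E^{\dagger}$ in positive degrees is supported at $\mm.$ So $\cE$ is
a maximal Cohen-Macaulay sheaf, that is, a vector bundle.

\begin{theorem} \label{5.5}
If $X$ is a surface, then $\gamma_{\rm loc} = \gamma_{\rm gr}.$
\end{theorem}

\begin{proof}
By \eqref{eq9} and completion, $\gamma_{\rm loc} \leq \gamma_{\rm gr}.$
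Conversely, let $M$ be a finitely generated $\hR$-module of rank $r > 0$
with $h^2(M) < \infty.$ We reduce to the case covered by \ref{5.1}.

The torsion submodule of $M$ has dimension at most two, so its third
local cohomology vanishes. Dividing by it therefore does not increase
$h^2,$ and we may assume that $M$ is torsion-free. Let $M'$ be the
double dual of $M$ over the regular ring $\widehat A.$ It is an
$\hR$-module containing $M,$ and $\dim M'/M \leq 1.$ Hence
$\HH^2(M) \to \HH^2(M')$ is surjective. Since $M'$ has depth at least
two, it is generalized Cohen-Macaulay.

Let $\cE_N$ be the sheaves of the modules that \ref{5.1} provides for
$M'.$ By \eqref{eq9},
$$
\gamma_{\rm gr} \leq \lim_{N \to \infty}
\frac{h^1_{\ast}(\cE_N)}{\rank \cE_N}
= \frac{h^2(M')}{r} \leq \frac{h^2(M)}{r}.
$$
Taking the infimum over $M$ gives
$\gamma_{\rm gr} \leq \gamma_{\rm loc}.$
\end{proof}

In every dimension, \ref{5.1} turns a small Cohen-Macaulay module over
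the completed cone into vector bundles on $X.$

\begin{corollary} \label{5.6}
Suppose that $\hR$ has a finitely generated maximal Cohen-Macaulay module
of rank $r > 0.$ Then there are vector bundles $\cE_N$ on $X$ with
$$
\rank \cE_N = N r + O(1) \quad \mbox{and} \quad
\sum_{0 < i < \dim X} h^i_{\ast}(\cE_N) = O(1).
$$
\end{corollary}

\begin{proof}
Such a module has $h^j = 0$ for all $j < n.$ Apply \ref{5.1} and
\eqref{eq9}.
\end{proof}

So, to exclude small Cohen-Macaulay modules over $\hR,$ it is enough to
show that the total intermediate cohomology of a vector bundle on $X$
tends to infinity with its rank, at any rate of growth.

\begin{thebibliography}{99}

\bibitem{cA} {\sc C.~Anghel:} {\sl The recent counterexamples to the
Eisenbud-Schreyer-Weyman Ulrich problem (2003) and to Hochster's small
Cohen-Macaulay conjecture (1973): a survey, with a generalization to
arbitrary dimension}, arXiv:2610.30027, 2026.

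\bibitem{AC} {\sc C.~Anghel, F.~Chindea:} {\sl Geometric obstructions to
lim Cohen-Macaulay sequences}, arXiv:2611.41725, 2026.

\bibitem{AB} {\sc M.~Auslander, R.-O.~Buchweitz:} {\sl The homological
theory of maximal Cohen-Macaulay approximations}, M\'em. Soc. Math.
France {\bf 38} (1989), 5-37.

\bibitem{BHM} {\sc B.~Bhatt, M.~Hochster, L.~Ma:} {\sl Lim Cohen-Macaulay
sequences of modules}, Preprint, 2024.

\bibitem{BH} {\sc W.~Bruns, J.~Herzog:} `Cohen-Macaulay rings',
Cambridge Univ. Press, 1993.

\bibitem{CV} {\sc A.~Conca, M.~Varbaro:} {\sl Square-free Gr\"obner
degenerations}, Invent. Math. {\bf 221} (2020), 713-730.

\bibitem{rH} {\sc R.~Hartshorne:} `Residues and duality', Lect. Notes in
Math. {\bf 20}, Springer-Verlag, 1966.

\bibitem{lM} {\sc L.~Ma:} {\sl Lim Ulrich sequences and Lech's
conjecture}, Invent. Math. {\bf 231} (2023), 407-429.

\bibitem{RS} {\sc M.~E.~Rossi, L.~Sharifan:} {\sl Consecutive
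cancellations in Betti numbers of local rings}, Proc. Amer. Math. Soc.
{\bf 138} (2010), 61-73.

\bibitem{eS} {\sc E.~Sbarra:} {\sl Upper bounds for local cohomology for
rings with given Hilbert function}, Comm. Algebra {\bf 29} (2001),
5383-5409.

\bibitem{pS} {\sc P.~Schenzel:} `Dualisierende Komplexe in der lokalen
Algebra und Buchsbaum-Ringe', Lect. Notes in Math. {\bf 907},
Springer-Verlag, 1982.

\end{thebibliography}
\end{document}
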